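\documentclass[nofootinbib]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\begin{document}

\title{Nonlinear stability in Brans-Dicke unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact stability range of the vacuum solution $a=t^{\omega+1/2}$, $\phi=t^2$ of the unimodular Brans-Dicke theory. The analysis is fully nonlinear, on a three-torus, with no symmetry assumed. For $\omega\neq-3/2$, the solution is future stable if and only if $\omega>-1/2$, that is, if and only if it expands. The instability previously reported for $-1/2<\omega<3/2$ is absent, while the static universe is unstable. In the Einstein frame, the result says that the Friedmann solution with scale factor $t^p$, driven by an exponential potential, is stable if and only if $p>1/2$. Earlier theorems gave stability for $p>1$ and for $2/3<p<1$.
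\end{abstract}

\maketitle

\section{Introduction}

Unimodular gravity differs from General Relativity (GR) by a constraint on the determinant of the metric. Its field equations are traceless, and the cosmological constant returns as a constant of integration \cite{wei}. Almeida et al. \cite{ubd} extended this construction to the Brans-Dicke (BD) theory \cite{bd}. In vacuum, their unimodular Brans-Dicke (UBD) theory admits the flat cosmology $a=t^{\omega+1/2}$, $\phi=t^2$, familiar from extended inflation \cite{la}. From a linear analysis of the scalar modes they concluded that it is unstable for $-1/2<\omega<3/2$ and stable otherwise, the static case $\omega=-1/2$ included. The instability was later cited as evidence that UBD and BD are inequivalent \cite{afv}. For unimodular GR with conserved matter, in contrast, gauge invariant perturbations obey the usual equations \cite{gao,basak}.

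The same solution has been studied in mathematical relativity. In the Einstein frame it is the Friedmann universe of a scalar field with an exponential potential, and its scale factor grows as the power $p=(2\omega+3)/4$ of cosmic time. Heinzle and Rendall \cite{hr} proved nonlinear future stability for a discrete set of values $p>1$, and Ringstr\"om \cite{rin09} for all $p>1$. Bernhardt \cite{ber} proved it on the three-torus for $2/3<p<1$. His argument breaks down for $p\le2/3$, and he lists $p=1$ as open. Stability at the rate $t^{2/3}$ has since been obtained for a different source, a polytropic fluid \cite{bfw}. In terms of $\omega$, the scalar field results cover $\omega>1/2$ and $-1/6<\omega<1/2$. As far as we know, the threshold has not been located.

We show here that the threshold is $\omega=-1/2$, or $p=1/2$. The solution is nonlinearly stable above this value and unstable at and below it. The stability statement is new for $1/2<p\le2/3$ and for $p=1$, and our proof also recovers the known ranges.

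Several ingredients come from earlier work. Wave coordinates with gauge source functions, and the corrected energies, follow Refs. \cite{rin08,rin09}. From Ref. \cite{ber} we take the splitting into spatial averages and oscillating parts, and the use of the gauge conditions to control the averages of lapse and shift. A conformal factor built from the scalar field was used by Beyer and Oliynyk \cite{bo} near the big bang. The new ingredient is a coordinate condition under which all the unknowns have the same damping and no linear coupling through first derivatives. In Ref. \cite{ber} the damping differs from one component to another. For the instability we use Bianchi VII$_0$ metrics. With a perfect fluid as source, these are known to change their late time behaviour at the radiation equation of state \cite{whu,nhw}.

Section II puts the vacuum UBD equations in a convenient form. Section III describes the cosmological solution and states the result. The proofs occupy Section IV, and Section V contains the conclusions.

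\section{Unimodular Brans-Dicke in vacuum}

We use the signature $(-,+,+,+)$ and assume $\phi>0$ and $\omega\neq-3/2$. Define
\begin{equation}
{\cal E}_{\mu\nu}=\phi G_{\mu\nu}-\frac{\omega}{\phi}\Big(\phi_{;\mu}\phi_{;\nu}-\frac12g_{\mu\nu}\phi_{;\rho}\phi^{;\rho}\Big)-\phi_{;\mu\nu}+g_{\mu\nu}\Box\phi .
\end{equation}
Without matter or potential, the equations of Ref. \cite{ubd} are
\begin{equation}\label{ubd}
{\cal E}_{\mu\nu}-\frac14g_{\mu\nu}{\cal E}^\rho{}_\rho=0,\qquad
R+2\omega\frac{\Box\phi}{\phi}-\omega\frac{\phi_{;\rho}\phi^{;\rho}}{\phi^2}=0,\qquad
\sqrt{-g}=\xi ,
\end{equation}
where $\xi$ is a prescribed density. The last equation only restricts the coordinates. It is enforced by passing from $x^0$ to a new time $\hat x^0$ defined by $\xi\,d\hat x^0=\sqrt{-g}\,dx^0$ at fixed $x^i$. Our notion of stability will not depend on the coordinates, so we may compute in any chart.

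By the Bianchi identity, $\nabla^\mu{\cal E}_{\mu\nu}$ equals $-\frac12\phi_{;\nu}$ times the left side of the second equation in (\ref{ubd}). Hence ${\cal E}_{\mu\nu}=-\Lambda g_{\mu\nu}$ with $\Lambda$ constant. Put
\begin{equation}
r=\omega+\frac12,\qquad m=\frac{2\Lambda}{1+r}.
\end{equation}
Taking the trace, we find that the first two equations in (\ref{ubd}) are equivalent to
\begin{equation}\label{jordan}
R_{\mu\nu}=\omega\frac{\phi_{;\mu}\phi_{;\nu}}{\phi^2}+\frac{\phi_{;\mu\nu}}{\phi}+\frac{rm}{2\phi}g_{\mu\nu},\qquad \Box\phi=-m ,
\end{equation}
for some constant $m$. Multiplying $\phi$ by a positive constant multiplies $m$ by the same constant and leaves $g$ unchanged.

Now write $\phi=e^\sigma$ and $g=\phi^r\gamma$, and let $D$ be the connection of $\gamma$. From here on, indices are moved with $\gamma$. The conformal transformation rules are
\begin{align}
R_{\mu\nu}[g]&=R_{\mu\nu}[\gamma]-rD_\mu D_\nu\sigma+\frac{r^2}{2}\sigma_{,\mu}\sigma_{,\nu}-\frac r2\big(\Box_\gamma\sigma+r|D\sigma|^2\big)\gamma_{\mu\nu},\\
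\frac{\phi_{;\mu\nu}}{\phi}&=D_\mu D_\nu\sigma+(1-r)\sigma_{,\mu}\sigma_{,\nu}+\frac r2|D\sigma|^2\gamma_{\mu\nu}.
\end{align}
The scalar equation becomes $\Box_\gamma\sigma+(1+r)|D\sigma|^2=-me^{(r-1)\sigma}$, and it cancels all the terms proportional to $\gamma_{\mu\nu}$ in the metric equation. With
\begin{equation}
f=(1+r)\sigma,\qquad \kappa=\frac{1-r}{2(1+r)},\qquad L=\Box_\gamma+D^\mu f\,\partial_\mu ,
\end{equation}
the system (\ref{jordan}) takes the form
\begin{align}
{\cal R}_{\mu\nu}&\equiv R_{\mu\nu}[\gamma]-D_\mu D_\nu f-\kappa f_{,\mu}f_{,\nu}=0,\label{R}\\
{\cal S}&\equiv Lf+(1+r)m\,e^{-2\kappa f}=0 .\label{S}
\end{align}
The constraint equations on a spacelike surface are the normal components of
\begin{equation}\label{constr}
\phi^{-1}({\cal E}_{\mu\nu}+\Lambda g_{\mu\nu})={\cal R}_{\mu\nu}-\frac12\gamma_{\mu\nu}({\cal R}^\rho{}_\rho-{\cal S}).
\end{equation}

\section{Cosmology}

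\subsection{The power law solution}

On the torus $\mathbb T^3=(\mathbb R/\ell\mathbb Z)^3$, consider the solution
\begin{equation}\label{bg}
g=-dt^2+t^{2r}\delta_{ij}dx^idx^j,\qquad \phi=t^2,\qquad m=6r+2,\qquad t\ge1 .
\end{equation}
In the conformal time $d\tau=t^{-r}dt$, the corresponding $\gamma$ is the Minkowski metric $\eta$. A prime denotes $\partial_\tau$, and $\tau_0$ is the value of $\tau$ at $t=1$. The background value of $f$ is $f_b=2(1+r)\ln t$, and
\begin{equation}\label{theta}
\theta\equiv f_b'=\theta_0e^{-\kappa f_b},\qquad \theta_0=2(1+r),\qquad \theta'=-\kappa\theta^2,\qquad (1+r)m=(1-\kappa)\theta_0^2 .
\end{equation}
The expanding case $r>0$ corresponds to $|\kappa|<1/2$.

For $\omega>-3/2$, the metric $\phi g$ solves the Einstein equations with a scalar field proportional to $\sigma$ and a potential proportional to $\Lambda e^{-2\sigma}$. Its cosmic time is $t^2/2$ and its scale factor is $t^{1+r}$. This gives $p=(1+r)/2$, and the potential is positive for $p>1/3$.

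\subsection{The stability range}

Initial data consist of a metric and a second fundamental form on $\mathbb T^3$, together with $\phi$ and its normal derivative. They are smooth and satisfy the constraints for some constant $\Lambda$, which may differ from the background value. Fix an integer $N\ge3$. Let $\epsilon$ be the distance to the data of (\ref{bg}) at $t=1$, measured in the Sobolev space $H^{N+1}$ for the metric and $\phi$, and in $H^N$ for the other two fields. The development of the data always means the maximal globally hyperbolic one \cite{cbg,rinbook}.

We use $\phi$ as a clock. For $T\ge2$, let $\Sigma_T$ be the set of points to the future of the initial surface at which $\phi=T^2$. We call (\ref{bg}) \emph{future stable} if, for every $\epsilon'>0$, the following holds for all data with sufficiently small $\epsilon$. Every $\Sigma_T$ is a spacelike torus whose metric, in suitable coordinates on $\mathbb T^3$, is $T^{2r}(\delta_{ij}+e_{ij})$ with $|e_{ij}|\le\epsilon'$.

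\medskip
\noindent\textbf{Theorem.} \emph{For $\omega\ne-3/2$, the solution (\ref{bg}) is future stable if and only if $\omega>-1/2$. More precisely:}
\begin{enumerate}
\item \emph{Let $\omega>-1/2$. There are constants $\epsilon_0,C,\zeta>0$ such that, for $\epsilon\le\epsilon_0$, the development is future causally geodesically complete. Its future is covered by coordinates $(\tau,x^i)$ with $1\le t(\tau)<\infty$. After $\phi$ is multiplied by a constant $1+O(\epsilon)$, the perturbation ${\cal U}=(\gamma^{\mu\nu}-\eta^{\mu\nu},\,f-f_b)$ obeys}
\begin{equation}\label{main}
\|{\cal U}\|_{H^N}\le C\epsilon,\qquad \|\partial_\mu{\cal U}\|_{H^N}\le C\epsilon\,\theta e^{-\zeta f_b}.
\end{equation}
\emph{For $\omega<1/2$ the last bound can be taken to be $C\epsilon\,t^{-(\omega+3/2)}$. For $\omega\le1/2$, ${\cal U}$ converges to a constant, so that $\gamma$ becomes flat.}
\item \emph{Let $\omega\le-1/2$. There are data with arbitrarily small $\epsilon$ for which either $\phi$ stays bounded to the future, or the volume of $\Sigma_T$ divided by its background value tends to infinity with $T$. For $-5/6<\omega\le-1/2$ the second alternative occurs.}
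\end{enumerate}

The surfaces $\Sigma_T$ and the ratios of their metrics are the same in the Einstein frame. For $p>1/3$, a small change of $\Lambda$ is undone by rescaling $\phi$. The theorem therefore also holds for GR with a fixed positive exponential potential: the solution with exponent $p>1/3$ is future stable if and only if $p>1/2$.

\section{Perturbations}

\subsection{Vacuum scalar perturbations at linear order}

We first explain the disagreement with Ref. \cite{ubd}. There the metric perturbation is subject to $h_{0\mu}=0$ and $h_{kk}=0$. Two of the perturbed equations are combined into an equation for $\delta\phi$ with squared sound speed $(2\omega+1)/(2\omega-3)$, which is negative for $-1/2<\omega<3/2$. A solution of that equation need not satisfy the remaining ones.

Indeed, the full set implies $\Box\phi=-m$ with $\delta m$ constant. In this gauge the lapse, the shift and the volume element are unperturbed. Every mode with wave number $k\ne0$ must therefore also satisfy
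\begin{equation}
\frac{d^2\delta\phi}{dt^2}+\frac{3r}{t}\frac{d\delta\phi}{dt}+\frac{k^2}{t^{2r}}\delta\phi=0 .
\end{equation}
For $r\ge0$ the energy $|d\delta\phi/dt|^2+k^2t^{-2r}|\delta\phi|^2$ does not increase. Thus $\delta\phi/\phi=O(1/t)$, uniformly in $k$ for bounded initial amplitude and energy. There is no small scale instability.

\subsection{The coordinate condition}

Assume $r>0$ until Sec. \ref{gw}. The Hamiltonian constraint gives $m=6r+2+O(\epsilon)$, so we rescale $\phi$ to have $m=6r+2$ exactly. Put $\psi=f-f_b(\tau)$ and $b=e^{-2\kappa\psi}$. With $x^0=\tau$, we impose
\begin{equation}\label{gauge}
Lx^i=0,\qquad L\tau=F\equiv-\theta b .
\end{equation}
In such coordinates $L$ acts on functions as
\begin{equation}
\hat L=\gamma^{\alpha\beta}\partial_\alpha\partial_\beta-\theta b\,\partial_\tau .
\end{equation}

We treat each $\gamma^{\mu\nu}=\langle Dx^\mu,Dx^\nu\rangle$ as a function, and write $D^\mu=\gamma^{\mu\alpha}\partial_\alpha$ on functions. The weighted Bochner identity \cite{be} holds in any signature. Applied to $x^\mu$ and $x^\nu$, it reads
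\begin{equation}\label{bochner}
L\gamma^{\mu\nu}=2\Gamma^\mu\!\cdot\Gamma^\nu+D^\mu(Lx^\nu)+D^\nu(Lx^\mu)+2\kappa D^\mu fD^\nu f+2{\cal R}^{\mu\nu},
\end{equation}
where $\Gamma^\mu\!\cdot\Gamma^\nu=\gamma^{\alpha\rho}\gamma^{\beta\lambda}\Gamma^\mu_{\alpha\beta}\Gamma^\nu_{\rho\lambda}$. Define $z$, $v^i$ and $w^{ij}$ by
\begin{equation}
\gamma^{00}=-b(1-z),\qquad \gamma^{0i}=v^i,\qquad \gamma^{ij}=\delta^{ij}+w^{ij}.
\end{equation}
From (\ref{theta}) we have
\begin{equation}
D^\mu f=\theta\gamma^{0\mu}+D^\mu\psi,\qquad D^\mu F=\kappa\theta b\,(\theta\gamma^{0\mu}+2D^\mu\psi),\qquad \hat Lf_b=-\theta^2(b+\kappa\gamma^{00}).
\end{equation}
Inserting these in (\ref{S}) and (\ref{bochner}), with ${\cal R}^{\mu\nu}=0$, gives the reduced system
\begin{align}
\hat L\psi&=\kappa\theta^2bz,\label{red1}\\
\hat L\gamma^{00}&=2\kappa\theta^2b\gamma^{00}z+4\kappa\theta bzD^0\psi+2\kappa(D^0\psi)^2+2\Gamma^0\!\cdot\Gamma^0,\\
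\hat Lv^i&=\kappa\theta^2b(2z-1)v^i+2\kappa\theta bzD^i\psi+2\kappa(\theta v^i+D^i\psi)D^0\psi+2\Gamma^0\!\cdot\Gamma^i,\\
\hat Lw^{ij}&=2\kappa(\theta v^i+D^i\psi)(\theta v^j+D^j\psi)+2\Gamma^i\!\cdot\Gamma^j .\label{red4}
\end{align}
The factor $b$ in (\ref{gauge}) has cancelled the terms linear in $\theta\,\partial\psi$ on the right.

The linear part can be diagonalized. Let
\begin{equation}
y=\psi+\frac{z}{2(1+\kappa)},\qquad U=(y,w^{ij},z,v^i),\qquad X=(\partial_\mu U,\theta z,\theta v^i).
\end{equation}
The symbol $Q$ will denote any quadratic form in $X$ whose coefficients are smooth functions of $U$ alone, near $U=0$. Since $z=1+e^{2\kappa\psi}\gamma^{00}$,
\begin{equation}
\hat Lz=b^{-1}\big(\hat L\gamma^{00}+2\kappa\gamma^{00}\hat L\psi\big)+Q=2\kappa(1+\kappa)\theta^2\gamma^{00}z+Q .
\end{equation}
Moreover, $\hat L/\gamma^{00}=W+\theta z(1-z)^{-1}\partial_\tau$, where
\begin{equation}
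W=\partial_\tau^2+\theta\partial_\tau-2\beta^i\partial_i\partial_\tau-A^{ij}\partial_i\partial_j,\qquad
\beta^i=-\frac{v^i}{\gamma^{00}},\qquad A^{ij}=-\frac{\gamma^{ij}}{\gamma^{00}}.
\end{equation}
Hence every component $u$ of $U$ satisfies
\begin{equation}\label{wave}
Wu+c\,\theta^2u=Q,\qquad
c=\begin{cases}0,&u=y,\ w^{ij},\\ -2\kappa(1+\kappa),&u=z,\\ -\kappa,&u=v^i.\end{cases}
\end{equation}

Written out, the conditions (\ref{gauge}) are
\begin{equation}\label{gauge2}
\partial_\mu\gamma^{\mu\nu}+\gamma^{\mu\nu}\partial_\mu\Big(f+\frac12\ln|\det\gamma_{\alpha\beta}|\Big)=F\delta^\nu_0 .
\end{equation}
To first order, $\gamma^{00}=-1+2\kappa\psi+z$ and $\ln|\det\gamma_{\alpha\beta}|=2\kappa\psi+z-w$, with $w=\delta_{ij}w^{ij}$. Therefore
\begin{align}
(v^i)'+\theta v^i&=-\partial_jw^{ij}-\partial_i\Big[(1+\kappa)\psi+\frac{z-w}{2}\Big]+O(|U||X|),\label{gv}\\
\frac{z'}{1+\kappa}+\theta z&=(1-\kappa)y'-\frac{w'}{2}-\partial_iv^i+O(|U||X|).\label{gz}
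\end{align}

It remains to check that the reduced system gives solutions of the field equations. At $\tau_0$ set $z=v^i=0$. The geometric data then fix $\psi$, $w^{ij}$ and their time derivatives, and we use (\ref{gauge2}) to fix $\partial_\tau\gamma^{0\nu}$. This gives $\|U\|_{H^{N+1}}+\|U'\|_{H^N}=O(\epsilon)$ initially. By the standard theory of quasilinear wave equations \cite{rinbook}, (\ref{red1})--(\ref{red4}) has a unique smooth local solution. It can be continued as long as $U$ stays uniformly small and this norm stays bounded.

For that solution let $Z^\mu=Lx^\mu-F\delta^\mu_0$, regarded as a vector field. Then $L=\hat L+Z^\alpha\partial_\alpha$. Comparing (\ref{bochner}) with the reduced system gives
\begin{equation}\label{Z}
{\cal R}_{\mu\nu}=-D_{(\mu}Z_{\nu)},\qquad {\cal S}=Z^\alpha\partial_\alpha f ,
\end{equation}
where $D$ is the covariant derivative. For arbitrary $\gamma$ and $f$, the Bianchi identity gives
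\begin{equation}
(D^\mu+D^\mu f){\cal R}_{\mu\nu}-\frac12\partial_\nu{\cal R}^\rho{}_\rho=-\frac12(\partial_\nu+2\kappa f_{,\nu}){\cal S}.
\end{equation}
Substituting (\ref{Z}), we find that $\Box_\gamma Z_\nu$ is a homogeneous linear expression in $Z$ and $DZ$. Initially $Z=0$. The normal components of (\ref{constr}) then equal $-\frac12$ times the normal derivative of $Z_\nu$, which vanishes by the constraints. Thus $Z\equiv0$, and (\ref{R}), (\ref{S}), (\ref{gv}) and (\ref{gz}) all hold.

\subsection{Stability of the expanding solutions}

Write $\|\cdot\|$ for the $H^N(\mathbb T^3)$ norm, and put $\varrho=e^{-\zeta f_b}$. For $0<\kappa<1/2$ we take $\zeta=1/2-\kappa$. For $-1/2<\kappa\le0$ a value $\zeta\in(0,1/4)$ is chosen below. Constants $C$ depend only on $\omega$, $N$ and $\ell$.

Suppose that on some interval starting at $\tau_0$ we have
\begin{equation}\label{boot}
\|X\|\le\delta\,\theta\varrho ,
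\end{equation}
with $\epsilon\le\delta$ and $\delta$ small. We shall improve this bound. Since $\int\theta\varrho\,d\tau\le1/\zeta$, it implies $\|U\|\le C\delta$. In particular $A^{ij}$ is close to $\delta^{ij}$. As $H^N$ is an algebra,
\begin{equation}
\|Q\|\le C\|X\|^2,\qquad \|\partial_\mu A\|+\|\partial_\mu\beta\|+\theta\|\beta\|\le C\|X\| .
\end{equation}

Split $u=\bar u+\tilde u$, where $\bar u(\tau)$ is the average over the torus. Average (\ref{wave}), and integrate the terms containing $\beta$ and $A$ by parts. This gives
\begin{equation}\label{avg}
\bar u''+\theta\bar u'+c\theta^2\bar u=O(\|X\|^2).
\end{equation}
Subtract this from (\ref{wave}) and apply a spatial derivative $\partial^I$ with $|I|\le N$. The commutators with $\beta$ and $A$ are bounded in $L^2$ by $C\|X\|^2$, because $H^{N-1}$ is also an algebra. Hence $u_I=\partial^I\tilde u$, which has zero average, satisfies
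\begin{equation}\label{osc}
\|Wu_I+c\theta^2u_I\|_{L^2}\le C\|X\|^2 .
\end{equation}
Let $W_0=W-\theta\partial_\tau$. For any function $V$, integration by parts over the torus gives
\begin{equation}\label{energy}
E[V]\equiv\int\big(V'^2+A^{ij}\partial_iV\partial_jV\big),\qquad
E[V]'=2\int V'\,W_0V+O\big(\|X\|E[V]\big).
\end{equation}

\paragraph{Oscillating part for $0<\kappa<1/2$.}
Choose the origin of $\tau$ so that $\theta=2q/\tau$, where $q=1/(2\kappa)$. Then $q>1$, and $\theta\varrho=\theta_0e^{-f_b/2}$ is a constant multiple of $\tau^{-q}$. For $V=\tau^qu_I$, Eq. (\ref{osc}) becomes
\begin{equation}
W_0V=\frac{q(q-1)-4q^2c}{\tau^2}\,V-\theta\beta^i\partial_iV+O(\delta^2\tau^{-q}),
\end{equation}
with the error measured in $L^2$. The Poincar\'e inequality gives $\int V^2\le CE[V]$. Let $e^2$ be the sum of $E[V]$ over all $u$ and $I$. By (\ref{energy}),
\begin{equation}
e'\le C(\tau^{-2}+\delta\tau^{-q})\,e+C\delta^2\tau^{-q}.
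\end{equation}
Both $\tau^{-2}$ and $\tau^{-q}$ are integrable. This is where $\omega>-1/2$ is essential. Gronwall's inequality yields $e\le C(\epsilon+\delta^2)$, and so
\begin{equation}\label{oscbound}
\|\partial_\mu\tilde U\|+\theta\|\tilde z\|+\theta\|\tilde v\|\le C(\epsilon+\delta^2)\,\theta\varrho .
\end{equation}

\paragraph{Oscillating part for $-1/2<\kappa\le0$.}
Now $c\ge0$ and $\theta'=|\kappa|\theta^2$. For $V=u_I$ define
\begin{equation}
\Pi=\int\big(A^{ij}\partial_iV\partial_jV+c\theta^2V^2\big),\qquad {\cal F}_0=\int V'^2+\Pi .
\end{equation}
Note that ${\cal F}_0\le C\|X\|^2$. Let $\doteq$ and $\lesssim$ denote equality and inequality up to an error $O(\|X\|^2{\cal F}_0^{1/2})$. From (\ref{osc}) and (\ref{energy}),
\begin{equation}\label{F0}
{\cal F}_0'\doteq-2\theta\int V'^2+2|\kappa|c\,\theta^3\int V^2 .
\end{equation}
If $c=0$ and $\kappa<0$, we set ${\cal F}={\cal F}_0$, and then ${\cal F}'\lesssim0$.

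Otherwise either $c>0$, or $\kappa=0$ and $\theta$ is constant. In both cases $\theta^2\int V^2\le C\Pi$, by the Poincar\'e inequality in the second. Using (\ref{osc}) and integrating by parts,
\begin{equation}
\Big(\theta\int VV'\Big)'\doteq\theta\int V'^2-\theta\Pi-(1+\kappa)\theta^2\int VV' .
\end{equation}
Set ${\cal F}={\cal F}_0+\lambda\theta\int VV'$. For small $\lambda>0$ we have ${\cal F}_0/2\le{\cal F}\le2{\cal F}_0$. The last term in (\ref{F0}) is at most $2|\kappa|\theta{\cal F}_0$, so
\begin{equation}
{\cal F}'\lesssim2|\kappa|\theta{\cal F}-\theta\Big[(2-\lambda)\int V'^2+\lambda\Pi+\lambda(1-\kappa)\theta\int VV'\Big].
\end{equation}
The last term in the bracket is at most $\frac12\int V'^2+C\lambda^2\Pi$ in modulus. We fix $\lambda$, depending only on $\omega$ and $\ell$, so small that the bracket is at least $\lambda{\cal F}/4$.

Now choose $\zeta\le\lambda/16$, and also $\zeta\le|\kappa|/2$ if $\kappa<0$. In every case ${\cal F}'\lesssim(2|\kappa|-4\zeta)\theta{\cal F}$. If $e^2$ is the sum of ${\cal F}$ over all $u$ and $I$, then
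\begin{equation}
\Big(\frac e\theta\Big)'\le-2\zeta\theta\,\frac e\theta+C\delta^2\theta\varrho^2 .
\end{equation}
Integration gives $e\le C(\epsilon+\delta^2f_b)\theta\varrho^2\le C(\epsilon+\delta^2)\theta\varrho$. For $z$ and $v^i$ the bound $\theta^2\int V^2\le C\Pi$ is available, so (\ref{oscbound}) holds again.

\paragraph{Averages.}
We use $\int_{\tau_0}^\tau\theta e^{nf_b}d\tau\le e^{nf_b}/n$, valid for $n>0$. For $u=y$ and $u=w^{ij}$, Eq. (\ref{avg}) gives
\begin{equation}
|(e^{f_b}\bar u')'|\le C\delta^2\,\theta\,e^{(1-\kappa-\zeta)f_b}.
\end{equation}
Since $\kappa+\zeta\le1/2$, it follows that $|\bar u'|\le C(\epsilon+\delta^2)\theta\varrho$.

For $z$ and $v^i$, Eq. (\ref{avg}) has growing solutions when $\kappa>0$. These are excluded by the gauge conditions. Averaging (\ref{gv}) and (\ref{gz}) removes the spatial derivatives, and the bound just obtained gives
\begin{equation}
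|\bar v'+\theta\bar v|+|\bar z'+(1+\kappa)\theta\bar z|\le C(\epsilon+\delta^2)\theta\varrho .
\end{equation}
The integrating factors are $e^{f_b}$ and $e^{(1+\kappa)f_b}$. Since $\zeta<1/2<\min(1,1+\kappa)$, we get $|\bar v|+|\bar z|\le C(\epsilon+\delta^2)\varrho$. The same inequality then gives $|\bar v'|+|\bar z'|\le C(\epsilon+\delta^2)\theta\varrho$.

\paragraph{Global existence.}
Together with (\ref{oscbound}), these bounds give $\|X\|\le C_1(\epsilon+\delta^2)\theta\varrho$. We may take $C_1\ge1$ so large that $\|X\|\le C_1\epsilon\,\theta\varrho$ at $\tau_0$. Choose $\delta=4C_1\epsilon$, with $\epsilon$ so small that $C_1\delta\le1/4$. Then (\ref{boot}) holds initially, and wherever it holds it improves to $\|X\|\le\frac12\delta\theta\varrho$. By continuity and the continuation criterion, the solution exists for all $t\ge1$ and obeys (\ref{main}).

For $0<\kappa<1/2$ we have $\theta\varrho=\theta_0t^{-(1+r)}$, which is the stated rate. For $\kappa\ge0$ the function $\theta\varrho$ is integrable and tends to zero. Hence $\bar U$ converges and $\tilde U\to0$.

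\paragraph{Geometry.}
By (\ref{main}), $f'=\theta(1+O(\epsilon))$ and $\partial_if=O(\epsilon\theta)$. Each $\Sigma_T$ is therefore a graph over $\mathbb T^3$ with slope $O(\epsilon)$. Its metric is $T^{2r}(\delta_{ij}+O(\epsilon))$, uniformly in $T$. This is future stability.

Finally, write $g=a^2\hat g$ with $a=t^r$ and $\hat g=e^{r\psi/(1+r)}\gamma$. Let $Y^\mu$ be the affine tangent of a future directed causal geodesic. Then $|Y^i|\le2Y^0$, and the reverse Cauchy-Schwarz inequality gives $\hat g^{00}\hat g(Y,Y)\le(Y^0)^2$. Along the geodesic,
\begin{equation}
\frac{d\ln Y^0}{d\tau}=-\frac{a'}{a}\Big[2-\frac{\hat g^{00}\hat g(Y,Y)}{(Y^0)^2}\Big]-\hat\Gamma^0_{\alpha\beta}\frac{Y^\alpha Y^\beta}{(Y^0)^2}\le-\frac{a'}{a}+C\epsilon\,\theta\varrho .
\end{equation}
Thus $aY^0$ is bounded. The affine length $\int d\tau/Y^0$ is at least a positive multiple of $\int a\,d\tau=\int dt=\infty$. The spacetime is future complete, and so it is the whole future of the development. Replacing $a$ by $t^{1+r}$ and $\hat g$ by $e^\psi\gamma$ gives completeness in the Einstein frame. This proves the first part of the theorem.

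\subsection{Gravitational waves and instability}\label{gw}

Let now $r\le0$, with $r\ne-1$. We add a circularly polarized standing wave to (\ref{bg}) and treat it exactly. With $k=2\pi/\ell$, put
\begin{equation}
e^1=\cos(kx^3)\,dx^1+\sin(kx^3)\,dx^2,\qquad e^2=-\sin(kx^3)\,dx^1+\cos(kx^3)\,dx^2 ,
\end{equation}
and consider the Bianchi VII$_0$ metric
\begin{equation}
\gamma=-e^{2\alpha+2f}ds^2+e^{2P}(e^1)^2+e^{-2P}(e^2)^2+e^{2\alpha}(dx^3)^2 .
\end{equation}
Here $\alpha$, $P$ and $\sigma$ depend only on $s$, and a dot denotes $d/ds$. The spatial Ricci tensor is diagonal in this frame, with eigenvalues $\pm k^2e^{-2\alpha}\sinh4P$ and $-2k^2e^{-2\alpha}\sinh^22P$. The momentum constraints hold identically.

With $\Omega=ke^f$, the spatial part of (\ref{R}) and Eq. (\ref{S}) become
\begin{equation}\label{ode}
\ddot P=-\Omega^2\sinh4P,\qquad \ddot\alpha=2\Omega^2\sinh^22P,\qquad \ddot\sigma=m\,e^{2\alpha+(3r+1)\sigma}.
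\end{equation}
The Hamiltonian constraint is
\begin{equation}\label{ham}
(1+r)\Big[\dot\alpha\dot\sigma+\frac{3r+1}{4}\dot\sigma^2-\frac m2e^{2\alpha+(3r+1)\sigma}\Big]=E\equiv\dot P^2+\Omega^2\sinh^22P .
\end{equation}
Equations (\ref{ode}) imply
\begin{equation}\label{Edot}
\dot E=2\dot f\,\Omega^2\sinh^22P=\dot f\,\ddot\alpha ,
\end{equation}
and with this one checks that they preserve (\ref{ham}).

At $s=0$ take $P=P_0>0$, $\dot P=\alpha=\dot\alpha=\sigma=0$ and $\dot\sigma=2$. The constraint fixes
\begin{equation}
m=6r+2-\frac{2k^2\sinh^22P_0}{1+r}.
\end{equation}
As $P_0\to0$, these data tend to those of (\ref{bg}) in every Sobolev norm.

Let $[0,s_*)$ be the maximal interval of existence for (\ref{ode}). It describes the whole future of the development. Otherwise, by global hyperbolicity, a maximizing normal geodesic of $\gamma$ would pass through $s_*$ with no focal point. Then $\alpha$, $P$, $\sigma$ and their first derivatives would have finite limits there, and the solution of (\ref{ode}) would continue.

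Where $\sigma$ is increasing, the surfaces $\Sigma_T$ are the slices of constant $s$. Their volume divided by the background value is $e^\alpha$. Since $\ddot\alpha\ge0$ and $\ddot\alpha(0)>0$, the function $\alpha$ increases, and it tends to infinity if $s_*=\infty$. There are two cases.

\paragraph{The case $r\le-1/3$.}
For small $P_0$ we have $m<0$. Hence $\sigma$ is strictly concave and $\sigma\le2s$. If $\phi$ is unbounded, then $s_*=\infty$, $\sigma$ is increasing and $\alpha\to\infty$. This is the alternative stated in the theorem.

\paragraph{The case $-1/3<r\le0$.}
For small $P_0$ we have $m>0$. Hence $\dot\sigma\ge2$, and $\dot f$ is positive and increasing. By (\ref{Edot}), $E$ is nondecreasing and $E/\Omega^2$ is nonincreasing.

First, $\sigma\to\infty$. If $\sigma$ were bounded, $s_*$ would be finite and $\Omega$ bounded. Then $E$, $P$, $\ddot\alpha$ and $\ddot\sigma$ would be bounded in turn, and the solution would continue past $s_*$.

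Suppose now that $\alpha$ is bounded, so that $s_*<\infty$. In the rest of this argument constants may depend on the solution. We have $\ddot\sigma\le Ce^{(3r+1)\sigma}$. Multiplying by $\dot\sigma$ and integrating,
\begin{equation}\label{sigmadot}
\dot\sigma^2\le Ce^{(3r+1)\sigma}.
\end{equation}
The ratio $\chi=\dot f/\Omega$ therefore satisfies
\begin{equation}
0<\chi\le Ce^{(r-1)\sigma/2}\to0,\qquad |\dot\chi|=\frac{|\ddot f-\dot f^2|}{\Omega}\le Ce^{2r\sigma}\le C .
\end{equation}

We show that the adiabatic invariant ${\cal N}=E/\Omega$ stays away from zero. Put $B=\frac12\dot P\tanh2P$, so that $|B|\le{\cal N}/4$. From (\ref{ode}) and (\ref{Edot}),
\begin{equation}
\dot{\cal N}=\chi\,(\Omega^2\sinh^22P-\dot P^2),\qquad \dot B=\frac{\dot P^2}{\cosh^22P}-\Omega^2\sinh^22P .
\end{equation}
Hence $J={\cal N}+\chi B$ obeys
\begin{equation}
\dot J=\dot\chi B-4\chi B^2 .
\end{equation}
Once $\chi\le1$, we have $\frac34{\cal N}\le J\le\frac54{\cal N}$, and so $\dot J\ge-C(J+J^2)$. Equivalently, $d(J^{-1})/ds\le C(J^{-1}+1)$. As $s_*$ is finite, $J^{-1}$ is bounded. Thus $E\ge\Omega/C$ near $s_*$, and in particular $E\to\infty$.

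By (\ref{Edot}), $\ddot\alpha=\dot E/\dot f$. Since $\dot E\ge0$ and $\dot f$ increases, $\dot\alpha\ge(E-E(0))/\dot f$. Combining this with (\ref{sigmadot}), we find near $s_*$ that
\begin{equation}
\frac{d\alpha}{d\sigma}\ge\frac{\Omega}{C\dot\sigma^2}\ge\frac{e^{-2r\sigma}}{C}\ge\frac1C ,
\end{equation}
where the last step uses $r\le0$. Since $\sigma\to\infty$, this contradicts the boundedness of $\alpha$. Therefore $\alpha\to\infty$, and the theorem is proved.

In this last case $|P|\le P_0$ at all times, because $E/\Omega^2$ does not increase. Relative to the background, the torus keeps its cross section and is stretched without bound along the direction of the wave.

\section{Conclusions}

The vacuum power law cosmology of the UBD theory is nonlinearly stable on a torus exactly when it expands. The interval $-1/2<\omega<3/2$ is stable, and the growing modes reported there do not solve the full set of equations. The static and contracting solutions are unstable. For $-5/6<\omega\le-1/2$ the instability we exhibit is a back-reaction of gravitational waves, which a linear analysis of scalar modes cannot detect.

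The threshold has a simple interpretation. Waves confined to a compact space redshift like radiation. In the Einstein frame, their energy density relative to that of the background scales as $t^{-2r}$, and it decays only for $p>1/2$. The coordinate condition (\ref{gauge}) makes the derivatives of every component of the perturbation decay like a linear gravitational wave when $1/2<p<1$. This is what allows the proof to pass below $p=2/3$ and reach the threshold.

The results concern the vacuum theory with toroidal sections. They do not cover noncompact sections, where waves can disperse, or the degenerate value $\omega=-3/2$. Nor do they cover nonconserved matter, for which the UBD equations need an additional closure condition before stability can be discussed.

\end{document}
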